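\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\Rb{\mathbf{R}}
\def\Hb{\mathbf{H}}
\def\Sym{\mathbb{S}}
\def\eps{\varepsilon}
\def\dd{{\rm d}}
\def\Risk{{\cal R}_\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Adaptive Filtration without a Model\\ and the Price of Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hidden It\^o process with unknown law is observed in white noise of small
intensity $\eps$. No parametric or Markov structure is assumed. For every
square integrable It\^o process we find the leading term of the optimal
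filtering error, and we show that one filter attains it for all such processes.
If the volatility is a regular nondegenerate It\^o process too, then the optimal
error has an explicit second term of order $\eps^{3/2}$. A recursive filter of
fixed dimension, which uses no information about the dynamics, attains both
terms. Finally, for the linear system with volatility in a Sobolev class of
smoothness $\beta$, we find the exact price of adaptation. The minimax mean
square distance to the Kalman-Bucy filter is equivalent to
$\Pi\,\eps^{2-1/(2\beta+1)}$ with an explicit constant $\Pi$, and it is attained
without knowledge of the class.
\end{abstract}

\section{Introduction}

The equations of optimal filtration require the law of the hidden process, and
in applications this law is seldom available. The usual remedy is to choose a
parametric model, to estimate the parameter on-line and to insert the estimator
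in the filter. In this work we ask how much of the model is really needed when
the noise in the observations is small, and what exactly is lost by not knowing
it.

For a known Markov model, filtration in low noise is a classical subject, see,
e.g., \cite{KBS84}, \cite{Pic86}, \cite{Pic91}. Parameter estimation for linear
systems in this asymptotics was studied in \cite{Kut19}. Our starting point is
the work of Kutoyants \cite{Kut20}, where the coefficients of a linear system
are known up to a finite-dimensional parameter and an adaptive Kalman-Bucy
filter is built from a One-step MLE-process. It is noted there that an unknown
parameter in the volatility does not change the leading term of the error. The
lower bound of \cite{Kut20} equals zero in this case, so the price of adaptation
is not identified. The same parametric program for large samples is realized in
\cite{Kut23}.

The closest nonparametric result is due to Picard \cite{Pic93}. He constructed a
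self-tuning filter with two time scales, which estimates jointly a continuous
semimartingale and its quadratic variation. The filter of Section~\ref{S6}
develops this idea. The efficiency bounds for estimation of a deterministic
volatility from noisy data were found in \cite{GJ01}, \cite{R11},
\cite{BHMR14}. Estimators of a random volatility were optimized inside given
families in \cite{NF94} (ARCH filters, no noise) and in \cite{FW20} (kernel
estimators). We do not know of earlier results showing that a filter without a
model matches the optimal nonlinear filter up to the second order, or giving the
exact nonparametric price of adaptation.

We now describe the results. The observations and the hidden process are
$d$-dimensional,
\begin{align}
\label{X}
\dd X_t&=Y_t\,\dd t+\eps\,\dd W_t,\qquad X_0=0,\qquad 0\le t\le T,\\
\label{Y}
\dd Y_t&=a_t\,\dd t+s_t\,\dd V_t,\qquad Y_0=y_0 .
\end{align}
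The drift $a_t$ and the symmetric matrix $s_t\ge0$ are unknown random processes.
A nonlinear sensor $h$ of a state $Z_t$ of any dimension corresponds to
$Y_t=h(Z_t)$. A {\it filter} is any process $\bar m_t$ progressively measurable
with respect to the observations $X^t=(X_r,\,r\le t)$. Its risk is
\[
\Risk(\bar m)=\Ex\int_0^T|Y_t-\bar m_t|^2\dd t
=\Risk(m)+\Ex\int_0^T|\bar m_t-m_t|^2\dd t ,
\]
where $m_t=\Ex(Y_t|X^t)$ is the optimal filter, calculated with the true law.

First we show that for {\it every} square integrable It\^o process
\[
\Risk(m)=\eps\,{\rm J}_1+o(\eps),\qquad {\rm J}_1=\Ex\int_0^T\tr s_t\,\dd t ,
\]
and that one filter has this risk for all of them (Theorem~\ref{T1}). The
volatility may be degenerate and merely measurable.

Then we suppose that $s_t$ is itself a regular nondegenerate It\^o process,
possibly correlated with $Y_t$. We prove the expansion
\[
\Risk(m)=\eps\,{\rm J}_1+\eps^{3/2}\,{\rm J}_2+o(\eps^{3/2})
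\]
and construct a recursive filter of fixed dimension, depending on $\eps$ and
$y_0$ only, whose risk has the same two terms (Theorem~\ref{T2}). If $d=1$ and
$v_t$ is the volatility of the part of $s_t$ orthogonal to $V$, then
${\rm J}_2=\Ex\int_0^T|v_t|(2s_t)^{-1/2}\dd t$. Thus complete knowledge of the
dynamics improves the risk by $o(\eps^{3/2})$ only.

Finally we return to the linear system of \cite{Kut20}, with $s_t=b(t)$ an
unknown function. If $\sqrt{2b}$ belongs to a Sobolev ellipsoid of smoothness
$\beta\ge1$ and size $Q$, then
\[
\inf_{\bar m}\sup_{b}\Ex\int_0^T(\bar m_t-m_t)^2\dd t\sim
\Pi\,\eps^{2-\frac1{2\beta+1}},\qquad
\Pi=2\beta\left(\frac{(2\beta+1)\,Q\,T^{2\beta}}{2\beta\,\pi^{2\beta}}
\right)^{\frac1{2\beta+1}},
\]
and this value is attained by a filter which does not depend on $\beta$ and $Q$
(Theorem~\ref{T3}).

The three results have a common origin. The excess risk of a filter with a wrong
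gain is, up to small terms, $\eps$ times a squared error of on-line estimation
of the volatility. Hence the upper bounds follow from good estimators of the
volatility. For the lower bounds we write differences of risks as relative
entropies and estimate these by explicit constructions. The equations of
nonlinear filtration are never solved or expanded, and this is why no Markov
property is needed.

\section{Model of observations}

In \eqref{X}, \eqref{Y} the pair $(V,W)$ is a standard Wiener process with
respect to a filtration $({\cal F}_t)$. The processes $a$ and $s$ are
progressively measurable and
\begin{equation}
\label{L2}
\Ex\int_0^T\left(|a_t|^2+|s_t|^2\right)\dd t<\infty .
\end{equation}
Here $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm. The symmetry of $s_t$
is not a restriction: a term $b_t\dd V_t$ with a rectangular matrix can be
rewritten with $s_t=(b_tb_t^\top)^{1/2}$ on an extended probability space. We
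put $c_t=s_t^2$ and denote by $\Sym$ the space of symmetric $d\times d$ matrices
with the product $\langle A,A'\rangle=\tr AA'$. The norm in $L^p(\Pb)$ is
$\|\cdot\|_p$.

The following conditions are not needed in Theorem~\ref{T1}.

\medskip\noindent
${\mathscr A}$. {\it We have $K^{-1}I\le s_t\le KI$ and, for every $p\geq 1$,
$\|a_t\|_p\le K_p$ and $\|c_t-c_r\|_p\le K_p|t-r|^{1/2}$.}

\medskip\noindent
${\mathscr B}$. {\it There is a finite-dimensional process $B$ such that
$(V,W,B)$ is a standard $({\cal F}_t)$-Wiener process and
\[
\dd c_t=\mu_t\,\dd t+\alpha_t s_t\,\dd V_t+\gamma_t\,\dd B_t .
\]
The coefficients are progressively measurable, $\alpha_t$ and $\gamma_t$ are
linear maps into $\Sym$, $|\alpha_t|+|\gamma_t|\le K$, $\|\mu_t\|_p\le K_p$, and
for some $\kappa\in(0,1/2]$}
\[
\|a_t-a_r\|_2+\|\alpha_t-\alpha_r\|_2+\|\gamma_t-\gamma_r\|_2\le K|t-r|^\kappa .
\]

Everywhere $\eps$ is sufficiently small and $L=\ln(1/\eps)$. We write
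$\xi=O_*(r)$ if for every $p$ there is $C$ with $\|\xi\|_p\le CL^Cr$. We write
$\xi=o_*(r)$ if for every $p$ there are $C$ and $\delta>0$ with
$\|\xi\|_p\le C\eps^\delta r$. These constants do not depend on time arguments.
They depend on the model only through $T$, the dimensions and the constants in
the conditions. Such bounds can be multiplied and are preserved by conditional
expectation. By interpolation, $\xi=O_*(1)$ and $\|\xi\|_2\le C\eps^\delta$ imply
$\xi=o_*(1)$.

Introduce the truncated square root
\[
\varphi(x)=\min\left(L,\max\left(L^{-1},\sqrt{x_+}\right)\right).
\]
It acts on symmetric operators through their eigenvalues, and
$|\varphi(A)-\varphi(A')|\le L|A-A'|$. Under ${\mathscr A}$ we have
$\varphi(c_t)=s_t$.

We shall use the following known formula (\cite{LS01}, Chapter 7, and
\cite{Fol85}). Let $\Theta$ be an ${\cal F}_\tau$-measurable random element of a
Polish space. On an interval $[\tau,\tau']$ let
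$\Xi_t=w_t-w_\tau+\int_\tau^tv_r\dd r$, where $w$ is an $({\cal F}_t)$-Wiener
process, $v$ is progressively measurable and $\Ex\int|v_t|^2\dd t<\infty$. Then,
with $\mathbf W$ the Wiener measure,
\begin{equation}
\label{ent}
\KL\left(\Pb^{\Theta,\Xi}\,\|\,\Pb^\Theta\otimes\mathbf W\right)
=\frac12\Ex\int_\tau^{\tau'}\left|\Ex(v_t|\Theta,\Xi^t)\right|^2\dd t
\le\frac12\Ex\int_\tau^{\tau'}|v_t|^2\dd t .
\end{equation}
Denote by $m^\Theta_t$ the conditional expectation of $Y_t$ given $\Theta$ and
the increments of $X$ on $[\tau,t]$. If $\Theta=(\Theta_1,\Theta_2)$, then
\eqref{ent} and the chain rule for the relative entropy give
\begin{equation}
\label{duncan}
\Ex\int_\tau^{\tau'}|m_t^\Theta-m_t^{\Theta_1}|^2\dd t
=2\eps^2\,{\cal I}(\Theta_2;X|\Theta_1).
\end{equation}
Here ${\cal I}$ is the conditional Shannon information and $X$ stands for the
increments on $[\tau,\tau']$. This is a form of Duncan's theorem \cite{Dun70},
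\cite{KZZ71}.

\section{Filters with random gain}

A {\it gain} is a bounded progressively measurable process $k_t$ with values in
$\Sym$, whose eigenvalues are bounded below by a positive constant. On an
interval $[\tau,\tau']$ define
\begin{equation}
\label{mk}
\dd m^k_t=\eps^{-1}k_t\left(\dd X_t-m^k_t\,\dd t\right).
\end{equation}
The error $e_t=Y_t-m_t^k$ satisfies
\begin{equation}
\label{e}
\dd e_t=-\eps^{-1}k_te_t\,\dd t+a_t\,\dd t+s_t\,\dd V_t-k_t\,\dd W_t .
\end{equation}
Put
\[
\Phi(s,k)=\tfrac12\tr\left(k^{-1}(s-k)^2\right)
=\tfrac12\tr\left(k^{-1}s^2+k\right)-\tr s\ \ge0 .
\]
If $k$ is right-continuous and of finite variation, the It\^o formula for
$e_t\cdot k_t^{-1}e_t$ gives
\begin{align}
\label{id}
\Ex\int_\tau^{\tau'}|e_t|^2\dd t
&=\eps\,\Ex\int_\tau^{\tau'}\left[\tr s_t+\Phi(s_t,k_t)\right]\dd t
+\eps\,\Ex\int_\tau^{\tau'}e_t\cdot k_t^{-1}a_t\,\dd t\nonumber\\
&\quad+\frac\eps2\,\Ex\left[\int_\tau^{\tau'}e_t\cdot\dd(k_t^{-1})\,e_t
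-e_t\cdot k_t^{-1}e_t\Big|_\tau^{\tau'}\right].
\end{align}

\begin{lemma}
\label{Lgain}
Let ${\mathscr A}$ hold, let $L^{-1}I\le k_t\le LI$ and $e_\tau=O_*(\sqrt\eps)$.
Then $e_t=O_*(\sqrt\eps)$. Suppose in addition that
$\|a_t-a_r\|_2\le K|t-r|^\kappa$, and that $k$ is right-continuous with variation
$O_*(\eps^{1/3})$ on each interval $(t_j,t_{j+1}]$, $t_j=\tau+j\eps^{2/3}$. Then
\[
\Ex\int_\tau^{\tau'}|e_t|^2\dd t
=\eps\,\Ex\int_\tau^{\tau'}\left[\tr s_t+\Phi(s_t,k_t)\right]\dd t
+O_*(\eps^2)+(\tau'-\tau)\,o_*(\eps^{3/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{e}, the It\^o formula and Young's inequality,
\[
\frac{\dd}{\dd t}\Ex|e_t|^{2p}\le-\frac p{L\eps}\Ex|e_t|^{2p}+CL^C\eps^{p-1}.
\]
This proves the first assertion. It also shows that the boundary term in
\eqref{id} is $O_*(\eps^2)$.

By \eqref{e}, the supremum of $|e_t|$ over an interval of length $\eps$ is
$O_*(\sqrt\eps)$. Summing high moments over such intervals we obtain
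$\sup_t|e_t|=O_*(\eps^{9/20})$. So the term with $\dd(k^{-1})$ in \eqref{id} is
at most
\[
CL^C\eps^{1+\frac9{10}+\frac13}\left(1+(\tau'-\tau)\eps^{-2/3}\right),
\]
which is of the required order.

It remains to estimate the term with the drift. Put $f_t=k_t^{-2}a_t$, so that
$e_t\cdot k_t^{-1}a_t=f_t\cdot k_te_t$. On $[t_j,t_{j+1}]$ we have
$f_t=f_{t_j}+o_*(1)$. Further, by \eqref{e},
\[
\Ex\, f_{t_j}\cdot\int_{t_j}^{t_{j+1}}k_te_t\,\dd t
=\eps\,\Ex\, f_{t_j}\cdot\left(\int_{t_j}^{t_{j+1}}a_t\,\dd t
-e_{t_{j+1}}+e_{t_j}\right)=O_*(\eps^{3/2}),
\]
and the same holds on the last incomplete interval. Therefore this term is
$O_*(\eps^{5/2})+(\tau'-\tau)\,o_*(\eps^{3/2})$.
\end{proof}

The next lemma compares the optimal filter with a Kalman-Bucy filter and needs
no regularity of the model. Its proof uses a coupling by feedback control, a
device known in ergodic theory \cite{HMS11}.

\begin{lemma}
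\label{Lcomp}
Let $\Theta$ be as in \eqref{ent} and contain $Y_\tau$. Let
$\tilde s_t\ge\varrho I$, $\varrho>0$, be a bounded $\Sym$-valued process, which
is constant on the intervals of a finite nonrandom partition of $[\tau,\tau']$.
Suppose that each of its values is a Borel function of $\Theta$ and of the
increments of $X$ between $\tau$ and the beginning of the interval. Let
\begin{equation}
\label{ric}
\eps\,k_t'=\tilde s_t^2-k_t^2,\qquad k_\tau=\tilde s_\tau,\qquad m^k_\tau=Y_\tau .
\end{equation}
Then
\[
\Ex\int_\tau^{\tau'}|m_t^\Theta-m_t^k|^2\dd t\le\frac{2\eps}\varrho\,
\Ex\left[\int_\tau^{\tau'}|s_t-\tilde s_t|^2\dd t+\eps\tr\tilde s_\tau
+\frac\eps\varrho\int_\tau^{\tau'}|a_t|^2\dd t\right].
\]
\end{lemma}

\begin{proof}
Add to ${\cal F}_\tau$ a standard Gaussian vector $\eta$ independent of
everything else. Define
\[
\dd\tilde Y_t=\tilde s_t\,\dd V_t+\eps^{-1}\tilde s_t\Delta_t\,\dd t,\qquad
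\tilde Y_\tau=Y_\tau+(\eps\tilde s_\tau)^{1/2}\eta,\qquad
\Delta_t=Y_t-\tilde Y_t .
\]
The It\^o formula for $|\Delta_t|^2$ and the inequality
$2\Delta\cdot a\le\varrho|\Delta|^2/\eps+\eps|a|^2/\varrho$ show that
$2\Ex\int|\Delta_t|^2\dd t$ does not exceed the right-hand side of the claimed
bound.

Put $\dd\tilde V_t=\dd V_t+\eps^{-1}\Delta_t\dd t$ and
$\dd\tilde W_t=\dd W_t+\eps^{-1}\Delta_t\dd t$, with
$\tilde V_\tau=\tilde W_\tau=0$. Then
\[
\dd\tilde Y_t=\tilde s_t\,\dd\tilde V_t,\qquad
\dd X_t=\tilde Y_t\,\dd t+\eps\,\dd\tilde W_t .
\]
Solving this system interval by interval, we express the increments of $X$ as a
Borel function of $(\Theta,\eta,\tilde V,\tilde W)$. The same is then true for
the process
\[
w_t=\eps^{-1}\left(X_t-X_\tau-\int_\tau^tm_r^k\,\dd r\right).
\]
Suppose that $(\tilde V,\tilde W)$ is replaced in this function by a Wiener
process independent of $(\Theta,\eta)$. The Kalman-Bucy theorem \cite{KB61},
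\cite{LS01}, applied successively on the intervals of the partition, shows that
the conditional law of $\tilde Y_t$ given $\Theta$ and the observations is
${\cal N}(m_t^k,\eps k_t)$. Hence $w$ becomes the innovation, i.e., a Wiener
process independent of $\Theta$. Relative entropy does not increase under a
measurable map, so \eqref{ent} for $(\tilde V,\tilde W)$ gives
\[
\KL\left(\Pb^{\Theta,w}\,\|\,\Pb^\Theta\otimes\mathbf W\right)
\le\eps^{-2}\,\Ex\int_\tau^{\tau'}|\Delta_t|^2\dd t .
\]
On the other hand, $\dd w_t=\dd W_t+\eps^{-1}(Y_t-m_t^k)\dd t$. Given $\Theta$,
the process $w$ and the increments of $X$ generate the same filtration, because
$\dd m^k_t=k_t\dd w_t$ and $\dd X_t=m_t^k\dd t+\eps\dd w_t$. By the equality in
\eqref{ent}, the left-hand side above equals
$(2\eps^2)^{-1}\Ex\int|m_t^\Theta-m_t^k|^2\dd t$.
\end{proof}

We also need the well-known device of mixing, see, e.g., \cite{YB99},
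\cite{NW14}. For filters $m^1,\dots,m^n$ with finite risks, their {\it mixture}
on $[\tau,\tau']$ is
\[
\bar m_t=\frac{\sum_iZ^i_tm_t^i}{\sum_iZ_t^i},\qquad
Z_t^i=\exp\left(\frac1{\eps^2}\int_\tau^tm_r^i\cdot\dd X_r
-\frac1{2\eps^2}\int_\tau^t|m_r^i|^2\dd r\right).
\]

\begin{lemma}
\label{Lmix}
For every ${\cal F}_\tau$-measurable index $i$,
\[
\Ex\int_\tau^{\tau'}|Y_t-\bar m_t|^2\dd t\le
\Ex\int_\tau^{\tau'}|Y_t-m_t^i|^2\dd t+2\eps^2\ln n .
\]
\end{lemma}

\begin{proof}
The mean $\bar Z=n^{-1}\sum_iZ^i$ satisfies
$\dd\bar Z_t=\eps^{-2}\bar Z_t\bar m_t\cdot\dd X_t$, so it is the exponential
corresponding to $\bar m$. We have $\ln\bar Z_{\tau'}\ge\ln Z_{\tau'}^i-\ln n$.
It remains to note that
$2\eps^2\Ex\ln Z^i_{\tau'}=\Ex\int(|Y_t|^2-|Y_t-m_t^i|^2)\dd t$, and similarly
for $\bar Z$.
\end{proof}

\section{Arbitrary hidden It\^o process}

Fix a dense sequence $k^{(1)},k^{(2)},\dots$ in the set of positive definite
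matrices and put $n=\lceil L\rceil$. Run the filters \eqref{mk} with the constant
gains $k^{(1)},\dots,k^{(n)}$ from the point $y_0$. Divide $[0,T]$ into $2^n$
equal intervals and let $m^\circ$ be the mixture of these filters on each of
them.

\begin{theorem}
\label{T1}
For any process \eqref{Y} which satisfies \eqref{L2} and does not depend on
$\eps$,
\[
\lim_{\eps\to0}\eps^{-1}\Risk(m)=\lim_{\eps\to0}\eps^{-1}\Risk(m^\circ)
=\Ex\int_0^T\tr s_t\,\dd t={\rm J}_1 .
\]
\end{theorem}

\begin{proof}
Fix $\varrho>0$. Adapted step processes are dense in the space of square
integrable progressively measurable processes. Approximating $s_t+2\varrho I$,
we find an adapted gain $k_t\ge\varrho I$ which is constant on the intervals of
a fixed dyadic partition, takes finitely many of the values $k^{(i)}$, and
satisfies
\[
\Ex\int_0^T|s_t-k_t|^2\dd t\le C\varrho^2,\qquad C=C(d,T).
\]
In particular $\Ex\int_0^T\Phi(s_t,k_t)\dd t\le C\varrho$.

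Let $[\tau,\tau']$ be an interval of this partition. Consider the process
\eqref{mk} with the constant gain $k_\tau$, started either from $y_0$ at time $0$
or from $Y_\tau$ at time $\tau$. For each of the finitely many possible values
$k$ of the gain,
\[
\frac{\dd}{\dd t}\Ex|e_t|^2\le-\frac\varrho\eps\,\Ex|e_t|^2
+\Ex\left(|s_t|^2+|k|^2+\frac\eps\varrho|a_t|^2\right).
\]
Hence $\sup_t\Ex|e_t|^2\to0$ and $\Ex\int|e_t|^2\dd t=O(\eps)$. In both cases
\eqref{id} becomes
\begin{equation}
\label{first}
\Ex\int_\tau^{\tau'}|e_t|^2\dd t
=\eps\,\Ex\int_\tau^{\tau'}\left[\tr s_t+\Phi(s_t,k_t)\right]\dd t+o(\eps).
\end{equation}

Take the first initial condition. Since $\eps^22^n\ln n=o(\eps)$,
Lemma~\ref{Lmix} and \eqref{first} give
$\Risk(m^\circ)\le\eps({\rm J}_1+C\varrho)+o(\eps)$.

Now take the second one and put $\Theta=(X^\tau,Y_\tau,k_\tau)$. Then
\[
\Ex|Y_t-m_t|^2\ge\Ex|Y_t-m_t^\Theta|^2=\Ex|e_t|^2-\Ex|m_t^\Theta-m_t^k|^2 .
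\]
We apply Lemma~\ref{Lcomp} with $\tilde s_t\equiv k_\tau$, for which the solution
of \eqref{ric} is constant. Together with \eqref{first} this gives
$\Risk(m)\ge\eps({\rm J}_1-2C\varrho)-o(\eps)$. As $\Risk(m)\le\Risk(m^\circ)$
and $\varrho$ is arbitrary, the theorem is proved.
\end{proof}

\section{Nonparametric estimation of volatility}

Consider an interval $[t,t+\ell]$, where $\eps^{2/3}\le\ell\le C\eps^{1/2}$. Let
the gain in \eqref{mk} be equal on it to an ${\cal F}_t$-measurable matrix $k$
with $L^{-1}I\le k\le LI$. For $A\in\Sym$ put $A_k=2kAk$ and
\[
\dd\zeta_r^A=-\eps^{-1}k\zeta_r^A\,\dd r
+\eps^{-1}A_k\left(\dd X_r-m_r^k\,\dd r\right),\qquad\zeta^A_t=0 .
\]
The process $\zeta^A$ is linear in $A$, so we can define a statistic $S\in\Sym$
by
\begin{equation}
\label{S}
\langle A,S\rangle=\langle A,k^2\rangle+\frac2{\eps\ell}\int_t^{t+\ell}
\zeta_r^A\cdot\left(\dd X_r-m_r^k\,\dd r\right).
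\end{equation}
Note that $\zeta^A$ is the derivative of $m^k$ with respect to the gain in the
direction $A_k$. Thus \eqref{S} is a local version of the Fisher-score step of
\cite{Kut20}. Introduce the operators on $\Sym$
\[
\Rb(k)A=4\left(k^2Ak+kAk^2\right),\qquad \Rb_t=\Rb(s_t).
\]
The operator $\Rb(k)$ is symmetric with eigenvalues $4k_ik_j(k_i+k_j)$, where
$k_i$ are the eigenvalues of $k$. It corresponds to the efficiency bound of
\cite{BHMR14}. For $d=1$ it is the constant $8k^3$ of \cite{GJ01}, \cite{R11}.

\begin{proposition}
\label{P1}
Let ${\mathscr A}$ hold and $e_t=O_*(\sqrt\eps)$. Then
\[
S=\frac1\ell\int_t^{t+\ell}c_r\,\dd r+M+O_*(\eps/\ell),\qquad
M=O_*\bigl(\sqrt{\eps/\ell}\,\bigr),
\]
where $M$ is a stochastic integral over $[t,t+\ell]$ with respect to $(V,W)$. If
moreover $k=s_t+o_*(1)$, then
\begin{equation}
\label{var}
\Ex(M\otimes M|{\cal F}_t)=\frac\eps\ell\left(\Rb_t+o_*(1)\right).
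\end{equation}
\end{proposition}

\begin{proof}
We omit the index $A$ of $\zeta$. We have $\dd X-m^k\dd r=e\,\dd r+\eps\dd W$.
By Lemma~\ref{Lgain} and the equation for $\zeta$, both $e_r$ and $\zeta_r$ are
$O_*(\sqrt\eps)$. Put $F=e\cdot k^{-1}\zeta+e\cdot Ae$. Using $k^{-1}A_k=2Ak$, we
find
\begin{align*}
\dd(e\cdot k^{-1}\zeta)&=k^{-1}\zeta\cdot\dd Y-\zeta\cdot\dd W
+2e\cdot Ak\,\dd W+\left[\tfrac2\eps(e\cdot Ake-e\cdot\zeta)
-2\langle A,k^2\rangle\right]\dd r,\\
\dd(e\cdot Ae)&=2Ae\cdot\dd Y-2e\cdot Ak\,\dd W
+\left[\langle A,c+k^2\rangle-\tfrac2\eps\,e\cdot Ake\right]\dd r .
\end{align*}
Adding these equalities we obtain the identity
\[
\tfrac2\eps\,\zeta\cdot(\dd X-m^k\dd r)=\langle A,c-k^2\rangle\,\dd r
+\zeta\cdot\dd W+(k^{-1}\zeta+2Ae)\cdot\dd Y-\dd F .
\]
Here $F=O_*(\eps)$, and the drift of $Y$ contributes $O_*(\sqrt\eps)$ to $S$.
This proves the representation, with
\[
\langle A,M\rangle=\frac1\ell\int_t^{t+\ell}\left[\zeta_r\cdot\dd W_r
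+(k^{-1}\zeta_r+2Ae_r)\cdot s_r\,\dd V_r\right].
\]

Now let $k=s_t+o_*(1)$. Let $(e^\circ,\zeta^\circ)$ solve the linear equations
of $(e,\zeta)$ with $\dd Y$ replaced by $k\,\dd V$ and with zero initial values.
By variation of constants,
\[
|e_r-e_r^\circ|+|\zeta_r-\zeta_r^\circ|
=o_*(\sqrt\eps)+\exp\left(-\tfrac{r-t}{2L\eps}\right)O_*(\sqrt\eps).
\]
Hence
\[
\Ex(\langle A,M\rangle^2|{\cal F}_t)=\frac1{\ell^2}\int_t^{t+\ell}
\Ex\left(|\zeta_r^\circ|^2+|\zeta_r^\circ+2kAe_r^\circ|^2\,\big|\,{\cal F}_t\right)
\dd r+o_*(\eps/\ell).
\]
The conditional covariance of $(e^\circ_r,\zeta^\circ_r)$ differs from the
stationary one by $\exp(-\frac{r-t}{2L\eps})O_*(\eps)$. The stationary
covariances solve
\begin{gather*}
kP_{ee}+P_{ee}k=2\eps k^2,\qquad
kP_{\zeta e}+P_{\zeta e}k=A_k(P_{ee}-\eps k),\\
kP_{\zeta\zeta}+P_{\zeta\zeta}k=A_kP_{\zeta e}^\top+P_{\zeta e}A_k+\eps A_k^2 .
\end{gather*}
Therefore $P_{ee}=\eps k$, $P_{\zeta e}=0$ and
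$2\tr P_{\zeta\zeta}=\eps\tr(k^{-1}A_k^2)=4\eps\tr(Ak^2Ak)$. The stationary value
of the integrand is
\[
2\tr P_{\zeta\zeta}+4\tr(kAP_{ee}Ak)=8\eps\tr(Ak^2Ak)=\eps\langle A,\Rb(k)A\rangle,
\]
and \eqref{var} follows.
\end{proof}

The statistic $S$ serves for the lower bounds as well. The next lemma, based on
the variational bound for the information \cite{BA03}, needs only second moments
of the noise.

\begin{lemma}
\label{Linf}
Let the conditional density of $\xi=(\xi_1,\dots,\xi_n)$ given $\Theta_1$ be at
most twice the standard Gaussian density. Let $\sigma_q\ge0$ be bounded
functions of $\Theta_1$ and let $z_q=\sigma_q\xi_q+N_q+r_q$ be functions of
$(\Theta_1,X)$. Suppose that
\[
\Ex(N_q|\Theta_1,\xi)=0,\qquad
\Ex\left[\Ex(N_q^2-\xi_q^2|\Theta_1)\right]_+\le\varrho\le1,\qquad
\sum_q\Ex r_q^2\le\bar r^2 .
\]
Then
\[
{\cal I}(\xi;X|\Theta_1)\ge\frac12\sum_{q=1}^n\Ex\ln(1+\sigma_q^2)
-1-n\varrho-2\bar r\sqrt n-\bar r^2 .
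\]
\end{lemma}

\begin{proof}
Let $p$ be the conditional density of $\xi$. Relative entropy is nonnegative, so
for any density $\tilde p(\cdot|\Theta_1,X)$ the information is at least
$\Ex\ln(\tilde p(\xi)/p(\xi))$. Put $p_q=(1+\sigma_q^2)^{-1}$ and take for
$\tilde p$ the product of the densities ${\cal N}(\sigma_qp_qz_q,p_q)$. We obtain
\[
{\cal I}\ge\frac12\sum_q\Ex\left[\ln(1+\sigma_q^2)+\xi_q^2
-\bigl(\chi_q-\sqrt{1-p_q}\,r_q\bigr)^2\right]-\ln2,
\]
where $\chi_q=\sqrt{p_q}\,\xi_q-\sqrt{1-p_q}\,N_q$. We have
$\Ex(\chi_q^2-\xi_q^2)=\Ex(1-p_q)(N_q^2-\xi_q^2)\le\varrho$, and so
$\Ex\chi_q^2\le3$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\section{Adaptive filtration}
\label{S6}

Introduce the notation
\[
\ell=\eps^{2/3},\quad t_j=j\ell,\quad\lambda=\eps^{1/6},\quad
N=\lceil\eps^{-1/9}\rceil,\quad\theta=N^5\ell,\quad T_i=\ell+i\theta .
\]
We call the intervals $[T_i,T_{i+1})$, $i\ge0$, {\it epochs}. Their length
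$\theta$ is of order $\eps^{1/9}$. The adaptive filter has three levels.

\medskip\noindent
{\it State.} On $[t_j,t_{j+1})$ we put $k_j=\varphi(\hat c_j)$ and
\begin{equation}
\label{F1}
\dd\hat m_t=\eps^{-1}k_j\left(\dd X_t-\hat m_t\,\dd t\right),\qquad\hat m_0=y_0 .
\end{equation}
Let $S_j$ be the statistic \eqref{S} of this filter on $[t_j,t_{j+1}]$.

\medskip\noindent
{\it Volatility.} We put $\hat c_0=I$, $\hat c_1=S_0$ and, for $j\ge1$,
\begin{equation}
\label{F2}
\hat c_{j+1}=\hat c_j+\hat\alpha\left(\hat m_{t_{j+1}}-\hat m_{t_j}\right)
+\lambda\,\hat\Rb^{1/2}g\,\hat\Rb^{-1/2}\left(S_j-\hat c_j\right).
\end{equation}

\noindent
{\it Tuning.} The operators $\hat\alpha,\hat\Rb,g$ are constant on each epoch. On
the first one $\hat\alpha=0$, and $\hat\Rb$ and $g$ are the identity. At time
$T_i$, $i\ge1$, divide the preceding epoch into $N$ equal parts. Let
$\theta\hat\Sigma$ be the sum of the tensor squares of the increments of
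$(\hat m,\hat c)$ over these parts. With $k$ the gain at time $T_i$, let
$\hat\alpha$ be the projection of $\hat\Sigma_{21}k^{-2}$ on the ball of radius
$L$, and
\begin{equation}
\label{F3}
\hat\Rb=\Rb(k),\qquad g=\varphi\left(\hat\Rb^{-1/2}
\bigl(\hat\Sigma_{22}-\hat\alpha k^2\hat\alpha^\top\bigr)\hat\Rb^{-1/2}\right).
\end{equation}

All the calculations are recursive, and the number of stored variables depends
on $d$ only. None of the constants in ${\mathscr A}$, ${\mathscr B}$ is used.
Denote
\[
\Lambda_t=\Rb_t^{-1/2}\gamma_t\gamma_t^\top\Rb_t^{-1/2},\qquad
{\rm J}_2=\Ex\int_0^T\tr\Lambda_t^{1/2}\,\dd t .
\]
Note that $\tr\Lambda_t^{1/2}$ is the sum of the singular values of
$\Rb_t^{-1/2}\gamma_t$. It is therefore a Lipschitz function of
$(s_t,\gamma_t)$.

\begin{theorem}
\label{T2}
Let the conditions ${\mathscr A}$, ${\mathscr B}$ hold. Then there are
$C,\delta>0$, depending only on $T$, the dimensions and the constants in these
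conditions, such that for all small $\eps$
\[
\eps{\rm J}_1+\eps^{3/2}{\rm J}_2-C\eps^{3/2+\delta}\le\Risk(m)\le\Risk(\hat m)
\le\eps{\rm J}_1+\eps^{3/2}{\rm J}_2+\frac{C\eps^{3/2}}{\ln(1/\eps)} .
\]
In particular $\Ex\int_0^T|\hat m_t-m_t|^2\dd t=o(\eps^{3/2})$, uniformly over
all such hidden processes.
\end{theorem}

\begin{proof}
Steps 1--4 give the upper bound and Steps 5--6 give the lower bound.

{\it Step 1. Rate of the volatility estimator.} The gain in \eqref{F1} lies
between $L^{-1}I$ and $LI$. Hence $e_t=Y_t-\hat m_t=O_*(\sqrt\eps)$, and by
Proposition~\ref{P1}
\begin{equation}
\label{Sj}
S_j=c_{t_j}+M_j+O_*(\eps^{1/3}),\qquad M_j=O_*(\eps^{1/6}).
\end{equation}
Fix an epoch and put $\rho_j=\hat\Rb^{-1/2}(c_{t_j}-\hat c_j)$, using the
operator $\hat\Rb$ of this epoch up to and including its right end. Substituting
$\hat m=Y-e$ and \eqref{Sj} in \eqref{F2}, we obtain
\begin{equation}
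\label{rec}
\rho_{j+1}=(I-\lambda g)\rho_j+\nu_j+O_*(\eps^{1/2}),
\end{equation}
where
\[
\nu_j=\hat\Rb^{-1/2}\int_{t_j}^{t_{j+1}}\left[(\alpha_t-\hat\alpha)s_t\,\dd V_t
+\gamma_t\,\dd B_t\right]-\lambda g\hat\Rb^{-1/2}M_j=O_*(\eps^{1/3}).
\]
The $\nu_j$ are martingale differences. The operator $g$ is known at the
beginning $t_{j_0}$ of the epoch, and the operator norm of $I-\lambda g$ is at
most $1-\lambda/L$. We solve \eqref{rec} and apply Burkholder's inequality. The
martingale part is $O_*(\eps^{1/3}\lambda^{-1/2})=O_*(\eps^{1/4})$, and the
remainders sum to $O_*(\eps^{1/2}\lambda^{-1})=O_*(\eps^{1/3})$. Thus
\[
\|c_{t_j}-\hat c_j\|_p\le L^3(1-\lambda/L)^{j-j_0}
\|c_{t_{j_0}}-\hat c_{j_0}\|_p+CL^C\eps^{1/4}.
\]
An epoch contains $N^5\ge\eps^{-5/9}$ steps, so at its end the first factor is
smaller than any power of $\eps$. Since $c_{t_1}-\hat c_1=O_*(\eps^{1/6})$,
induction over the epochs gives
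\begin{equation}
\label{rate}
c_{t_j}-\hat c_j=O_*\left((1-\lambda/L)^{j}\eps^{1/6}+\eps^{1/4}\right),
\qquad j\ge1 .
\end{equation}
After the first epoch this error is $O_*(\eps^{1/4})$.

{\it Step 2. Consistency of the tuning.} The instantaneous covariance $\Sigma_t$
of the pair $(Y,c)$ has the blocks $\Sigma_{21}=\alpha c$ and
$\Sigma_{22}=\alpha c\alpha^\top+\gamma\gamma^\top$. By \eqref{rate}, the pair
$(\hat m,\hat c)$ differs from $(Y,c)$ by $O_*(\eps^{1/6})$ at the points $t_j$,
$j\ge1$. Replacing the first pair by the second one changes $\hat\Sigma$ by
$O_*(\eps^{1/6}(\theta/N)^{-1/2})=O_*(\eps^{1/18})$. After this replacement, the
It\^o formula and Burkholder's inequality show that $\hat\Sigma$ differs from the
mean of $\Sigma_t$ over the preceding epoch by $O_*(N^{-1/2}+(\theta/N)^{1/2})$.
Hence, by ${\mathscr A}$ and ${\mathscr B}$, $\hat\Sigma=\Sigma_t+o_*(1)$ for $t$
in the current epoch. Also $k=s_t+o_*(1)$ in \eqref{F3}. The projection is a
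contraction which fixes $\alpha_t$, and the Lipschitz constants of $\varphi$ and
of $\Rb(\cdot)^{\pm1/2}$ are bounded by powers of $L$. Therefore, for $t\ge T_1$,
\begin{equation}
\label{tune}
\hat\alpha=\alpha_t+o_*(1),\qquad\hat\Rb=\Rb_t+o_*(1),\qquad
g=\varphi(\Lambda_t)+o_*(1).
\end{equation}

{\it Step 3. Exact error of the volatility estimator.} Let $t_j\ge T_1$. By
\eqref{rate}, formula \eqref{var} applies to $M_j$. The integral with respect to
$B$ is orthogonal to $M_j$, and $\lambda^2\eps/\ell=\ell$. With \eqref{tune} this
gives
\[
\Ex(\nu_j\otimes\nu_j|{\cal F}_{t_j})=\ell\left(\Lambda_{t_j}+g^2+o_*(1)\right).
\]
Put $G_j=\Ex\langle\rho_j,g^{-1}\rho_j\rangle$ and expand $G_{j+1}$ using
\eqref{rec}. The term with $\lambda^2$ is $O_*(\eps^{5/6})$, and the terms
containing the remainder are $O_*(\eps^{3/4})$. Both are $o_*(\ell)$, so
\[
G_{j+1}-G_j=-2\lambda\,\Ex|\rho_j|^2
+\ell\,\Ex\tr\left(g^{-1}\Lambda_{t_j}+g\right)+o_*(\ell).
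\]
For $0\le x\le L^2$ we have $x/\varphi(x)+\varphi(x)\le2\sqrt x+1/L$. By
\eqref{tune}, the last trace is thus at most
$2\tr\Lambda_{t_j}^{1/2}+C/L+o_*(1)$. We multiply by
$\ell/(2\lambda)=\sqrt\eps/2$ and sum over $j$. Each epoch leaves boundary terms
$O_*(\eps)$, and there are $O(\eps^{-1/9})$ epochs. Further,
$c_t-c_{t_j}=o_*(\eps^{1/4})$ on $[t_j,t_{j+1})$. Writing $\hat c(t)=\hat c_j$ on
this interval, we obtain
\begin{equation}
\label{volerr}
\Ex\int_0^T\left|\Rb_t^{-1/2}(c_t-\hat c(t))\right|^2\dd t
\le\sqrt\eps\left({\rm J}_2+C/L\right).
\end{equation}
Here the interval $[0,T_1]$ is included, since by \eqref{rate} its contribution
is $O_*(\ell+\eps^{5/6}+\theta\sqrt\eps)=o_*(\sqrt\eps)$.

{\it Step 4. Risk of the filter.} For $K^{-1}I\le s\le KI$, $c=s^2$ and any
$\hat c\in\Sym$,
\begin{equation}
\label{taylor}
\left|\Phi(s,\varphi(\hat c))-|\Rb(s)^{-1/2}(c-\hat c)|^2\right|
\le CL^C|c-\hat c|^3 .
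\end{equation}
Indeed, both terms are at most $CL^C|c-\hat c|^2$, so it is enough to consider
$\hat c$ in a small neighborhood of $c$. There $x=s-\varphi(\hat c)$ satisfies
$c-\hat c=sx+xs-x^2$. In an eigenbasis of $s$ both terms then equal
$\frac14\sum_{i,j}x_{ij}^2(s_i^{-1}+s_j^{-1})+O(|x|^3)$.

By \eqref{F2}, \eqref{Sj} and \eqref{rate}, $k_{j+1}-k_j=O_*(\eps^{1/3})$ for
$j\ge1$. So Lemma~\ref{Lgain} applies on $[\ell,T]$, while the interval
$[0,\ell]$ contributes $O_*(\eps^{5/3})$ to the risk. By \eqref{rate}, the
expected integral of the right-hand side of \eqref{taylor} is $o_*(\sqrt\eps)$.
Now \eqref{volerr} gives the upper bound.

{\it Step 5. The filter which knows $B$.} Let $\eta\in(0,1/6)$ be a small number,
chosen below. Divide $[0,T]$ into blocks of length
$h=\ell\lceil\eps^{1/2-\eta}/\ell\rceil$, the last one possibly shorter. Put
$\omega=h/\sqrt\eps\sim\eps^{-\eta}$. For a block $[\tau,\tau']$ define
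\[
\Theta_1=(X^\tau,Y_\tau,c_\tau,\alpha_\tau,\gamma_\tau),\qquad
\Theta_2=(B_t-B_\tau,\ \tau\le t\le\tau'),\qquad\Theta=(\Theta_1,\Theta_2).
\]
The increments of $(V,W)$ after time $t$ are independent of
${\cal F}_t\vee\sigma(B)$. So $(V,W)$ remains a Wiener process in this larger
filtration, which we use from now on. By orthogonality and \eqref{duncan},
\begin{equation}
\label{split}
\Ex\int_\tau^{\tau'}|Y_t-m_t|^2\dd t\ge
\Ex\int_\tau^{\tau'}|Y_t-m_t^\Theta|^2\dd t+2\eps^2\,{\cal I}(\Theta_2;X|\Theta_1).
\end{equation}

Let $\check m$ be the process \eqref{mk} with the constant gain $s_\tau$ and
$\check m_\tau=Y_\tau$. Put
\[
\tilde c_j=c_\tau+\alpha_\tau(\check m_{t_j}-Y_\tau)+\gamma_\tau(B_{t_j}-B_\tau).
\]
We have $Y-\check m=O_*(\sqrt\eps)$. Hence, by ${\mathscr B}$, for
$t\in[t_j,t_{j+1}]$,
\begin{equation}
\label{freeze}
\|c_t-\tilde c_j\|_2\le r_\eps:=CL^C\left(\eps^{1/3}+h^{1/2+\kappa}\right),\qquad
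\frac{h\,r_\eps^2}{\eps}\le CL^C\omega^3\eps^{\kappa'},
\end{equation}
where $\kappa'=\min(\kappa,1/6)$. We take $\eta\le\kappa'/6$, so that
$hr_\eps^2\le\eps$. Let $\tilde s_t=\varphi(\tilde c_j)$ on $[t_j,t_{j+1})$ and
let $k$ solve \eqref{ric}. Lemma~\ref{Lcomp} with $\varrho=1/L$ gives
\[
\Ex\int_\tau^{\tau'}|m_t^\Theta-m_t^k|^2\dd t=O_*(\eps^2).
\]

Let us check that Lemma~\ref{Lgain} applies to $k$. By comparison in
\eqref{ric}, $L^{-1}I\le k_t\le LI$. The difference $x=k-\tilde s$ satisfies
$\eps x'=-xk-\tilde sx$ between the points $t_j$, so there $|x|$ decays
exponentially at a rate at least $2/(L\eps)$. The jumps of $\tilde s$ are
$O_*(\eps^{1/3})$. Hence the variation of $k$ on each $(t_j,t_{j+1}]$ is
$O_*(\eps^{1/3})$, as required. Since $\Phi\ge0$ and
$\Ex|Y_t-m_t^\Theta|^2=\Ex|Y_t-m_t^k|^2-\Ex|m_t^\Theta-m_t^k|^2$, we obtain
\begin{equation}
\label{low1}
\Ex\int_\tau^{\tau'}|Y_t-m_t^\Theta|^2\dd t\ge
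\eps\,\Ex\int_\tau^{\tau'}\tr s_t\,\dd t-O_*(\eps^2)-h\,o_*(\eps^{3/2}).
\end{equation}

{\it Step 6. The information about $B$.} Let $\tau'=\tau+h$. Now denote by $S_j$
the statistics \eqref{S} of $\check m$, and for $t\in[t_j,t_{j+1})$ put
\[
y_t=\Rb_\tau^{-1/2}\left(S_j-c_\tau-\alpha_\tau(\check m_{t_j}-Y_\tau)\right).
\]
This is a function of $(\Theta_1,X)$. By Proposition~\ref{P1} and \eqref{freeze},
after increasing the constant in $r_\eps$,
\[
y_t=\Rb_\tau^{-1/2}\gamma_\tau(B_t-B_\tau)+\Rb_\tau^{-1/2}M_j+r(t),\qquad
\|r(t)\|_2\le r_\eps .
\]
Take a $\Theta_1$-measurable singular value decomposition of
$\Rb_\tau^{-1/2}\gamma_\tau$, with singular values $\sigma_i$ and left singular
vectors $f_i$. The $f_i$-component of the first term is $\sigma_iB^i_t$. Given
$\Theta_1$, the $B^i$ are independent Wiener processes starting at time $\tau$.
Their Karhunen-Lo\`eve expansion in the basis
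$\psi_q(t)=\sqrt{2/h}\,\sin(\pi(q-\frac12)(t-\tau)/h)$ gives
\[
z_{iq}=\frac1{\sqrt\eps}\int_\tau^{\tau'}\psi_q(t)\langle f_i,y_t\rangle\,\dd t
=\frac{\sigma_i\,\omega}{\pi(q-\frac12)}\,\xi_{iq}+N_{iq}+r_{iq}.
\]
Given $\Theta_1$, the $\xi_{iq}$ are independent standard Gaussian variables. The
terms $N_{iq}$ and $r_{iq}$ come from $M_j$ and $r(t)$ respectively.

The $M_j$ are martingale differences in the enlarged filtration, hence
$\Ex(N_{iq}|\Theta)=0$. By \eqref{var} and the inequality
$\sum_j(\int_{t_j}^{t_{j+1}}\psi_q\dd t)^2\le\ell$, we have
\[
\Ex\left[\Ex(N_{iq}^2|\Theta_1)-1\right]_+\le C\eps^{\delta_0}.
\]
Here $\delta_0>0$ does not depend on $\eta$, because $h\le\eps^{1/3}$. By
Bessel's inequality, $\sum_{i,q}\Ex r_{iq}^2\le hr_\eps^2/\eps$.

Choose $\eta=\min(\kappa',\delta_0)/6$ and apply Lemma~\ref{Linf} to all $i$ and
all $q\le\omega^2$. By \eqref{freeze}, its error terms are bounded. The omitted
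terms with $q>\omega^2$ in the series below have a bounded sum too. Therefore
\begin{align*}
{\cal I}(\Theta_2;X|\Theta_1)&\ge\frac12\sum_i\Ex\sum_{q=1}^\infty
\ln\left(1+\frac{\sigma_i^2\omega^2}{\pi^2(q-\frac12)^2}\right)-C\\
&=\frac12\sum_i\Ex\ln\cosh(\sigma_i\omega)-C
\ \ge\ \frac h{2\sqrt\eps}\,\Ex\tr\Lambda_\tau^{1/2}-C' .
\end{align*}
We insert this bound and \eqref{low1} in \eqref{split} and sum over the blocks.
On the last block we use only ${\cal I}\ge0$. The errors $O_*(\eps^2)$ add up to
$O_*(\eps^2/h)=O_*(\eps^{3/2+\eta})$, and the Riemann sum
$\sum h\,\Ex\tr\Lambda_\tau^{1/2}$ equals ${\rm J}_2+O(h^\kappa)$. This proves
the lower bound.
\end{proof}

\begin{example}
\label{E1}
Consider the system of \cite{Kut20},
\[
\dd X_t=f(t)Z_t\,\dd t+\eps\sigma(t)\,\dd W_t,\qquad
\dd Z_t=a(t)Z_t\,\dd t+b(t)\,\dd V_t,
\]
with ${\cal C}^2$ coefficients and positive $f,b,\sigma$. The function $\sigma$
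is known from the quadratic variation of $X$. Dividing by it we obtain
\eqref{X}, \eqref{Y} with $Y=fZ/\sigma$ and $s=fb/\sigma$. Here ${\rm J}_2=0$,
and $\hat m$ approximates the Kalman-Bucy filter of $Y$ without any
parametrization of $a,b,f$.
\end{example}

\begin{example}
Let $Z$ be a diffusion in $\mathbb R^n$ with a nonrandom initial point and
diffusion coefficient $b(z)$, and let $Y_t=h(Z_t)$ be scalar. Suppose that the
coefficients and $\nabla h$ are smooth and bounded with all their derivatives,
and that $s=|b^\top\nabla h|$ is separated from zero. Let $v$ be the component of
$b^\top\nabla s$ orthogonal to $b^\top\nabla h$. Then ${\mathscr A}$,
${\mathscr B}$ hold and
\[
\Risk(m)=\eps\,\Ex\int_0^Ts(Z_t)\,\dd t
+\eps^{3/2}\,\Ex\int_0^T\frac{|v(Z_t)|}{\sqrt{2s(Z_t)}}\,\dd t+o(\eps^{3/2}).
\]
For $n=1$, the case of \cite{KBS84}, \cite{Pic86}, the second term vanishes. For
$n\ge2$ it is present unless $v(Z_t)\equiv0$. The filter $\hat m$ has the same
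two terms, although it knows neither the coefficients, nor the function $h$, nor
the dimension $n$.
\end{example}

\begin{remark}
If $Y$ and $W$ are independent, then by \eqref{duncan} Theorem~\ref{T2} gives an
expansion of the Shannon information:
${\cal I}(Y;X)={\rm J}_1/(2\eps)+{\rm J}_2/(2\sqrt\eps)+o(\eps^{-1/2})$.
\end{remark}

\section{The price of adaptation}

We now find exactly how close to the optimal filter an adaptive one can be.
Consider the linear system of Example~\ref{E1} in its reduced form
\begin{equation}
\label{lin}
\dd X_t=Y_t\,\dd t+\eps\,\dd W_t,\qquad
\dd Y_t=a(t)Y_t\,\dd t+b(t)\,\dd V_t,\qquad Y_0=y_0 .
\end{equation}
By \cite{R11}, the natural parameter is $u=\sqrt{2b}$. Let $u_q$ be its
coefficients in the basis $\psi_0=T^{-1/2}$,
$\psi_q(t)=\sqrt{2/T}\cos(\pi qt/T)$. For $\beta\ge1$, $Q>0$ and $K>1$ denote by
${\cal U}={\cal U}(\beta,Q,K)$ the set of pairs $(a,b)$ with measurable $a$,
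continuous $b$ and
\[
|a(t)|\le K,\qquad K^{-1}\le u(t)\le K,\qquad
\sum_{q\ge1}(\pi q/T)^{2\beta}u_q^2\le Q .
\]
On this set $\int_0^Tu'(t)^2\dd t\le C$, and ${\mathscr A}$ holds uniformly.

\begin{theorem}
\label{T3}
Let $m$ be the Kalman-Bucy filter of the system \eqref{lin}. Then
\[
\lim_{\eps\to0}\eps^{-2+\frac1{2\beta+1}}\inf_{\bar m}\sup_{(a,b)\in{\cal U}}
\Ex\int_0^T(\bar m_t-m_t)^2\dd t
=2\beta\left(\frac{(2\beta+1)\,Q\,T^{2\beta}}{2\beta\,\pi^{2\beta}}
\right)^{\frac1{2\beta+1}},
\]
where the infimum is taken over all filters. There is a filter $m^\star$, not
depending on $\beta,Q,K$, which attains this limit for all their values.
\end{theorem}

\begin{proof}
Let $n$ be the integer part of
$\left((2\beta+1)QT^{2\beta}/(2\beta\pi^{2\beta}\eps)\right)^{1/(2\beta+1)}$. We
have to show that the minimax value is $2\beta n\eps^2(1+o(1))$. Note that $n$
grows faster than any power of $L$, and that
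\begin{equation}
\label{n}
Q\left(\frac T{\pi n}\right)^{2\beta}\sim\frac{2\beta}{2\beta+1}\,n\eps
\sim\eps\sum_{q=1}^n\left(1-(q/n)^{2\beta}\right).
\end{equation}
All the estimates below are uniform on ${\cal U}$.

{\it Step 1. Reduction to a regression.} Put $\ell=T/\lceil\eps^{-1/2}\rceil$ and
$t_j=j\ell$. Run the filter \eqref{mk} from $y_0$ with the gain $1$ on $[0,t_1)$
and the gain $\varphi(S_{j-1})$ on $[t_j,t_{j+1})$, where $S_j$ are its
statistics \eqref{S}. Define
\[
U(t)=\sqrt{2\varphi(S_j)},\qquad t\in[t_j,t_{j+1}).
\]
Let $\bar c_j$ be the mean of $b^2$ on this interval. By Proposition~\ref{P1},
$S_j=\bar c_j+M_j+O_*(\sqrt\eps)$ with $M_j=O_*(\eps^{1/4})$. In particular
\eqref{var} holds for $j\ge1$. The function $F(x)=\sqrt2\,x^{1/4}$ satisfies
$F(b^2)=u$ and $F'(b^2)^2=(8b^3)^{-1}$. By the Taylor formula,
$U(t)=F(\bar c_j)+F'(\bar c_j)M_j+O_*(\sqrt\eps)$. Here $F(\bar c_j)$ is a value
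of $u$ on the interval, so
\[
\int_{t_j}^{t_{j+1}}\left(F(\bar c_j)-u(t)\right)^2\dd t
\le\ell^2\int_{t_j}^{t_{j+1}}u'(t)^2\dd t .
\]
Put $\nu(t)=F'(\bar c_j)M_j$ for $j\ge1$ and $\nu(t)=0$ for $j=0$. We obtain
\begin{equation}
\label{reg}
U=u+\nu+r,\qquad\Ex\int_0^Tr(t)^2\dd t=O_*(\eps).
\end{equation}
The values of $\nu$ on different intervals are centered and uncorrelated, with
variances at most $(1+o(1))\eps/\ell$. Hence, for every nonrandom function $f$,
\begin{equation}
\label{white}
\Ex\left(\int_0^Tf(t)\nu(t)\,\dd t\right)^2\le(1+o(1))\,\eps\int_0^Tf(t)^2\dd t .
\end{equation}

{\it Step 2. Lower bound.} Fix $\eta\in(0,1)$. Put
$n_1=\lfloor(1-\eta)n\rfloor$, $\sigma_q^2=(n_1/q)^{2\beta}-1$, and
\[
a=0,\qquad u=1+\sqrt\eps\sum_{q=1}^{n_1}\sigma_q\xi_q\psi_q,
\]
with independent standard Gaussian $\xi_q$. By \eqref{n}, the variable
$\sum_{q\ge1}(\pi q/T)^{2\beta}u_q^2$ has mean tending to $(1-\eta)^{2\beta+1}Q$
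and variance $O(1/n)$. Also
$\Ex\sup_t|u(t)-1|\le C\sqrt\eps\sum_q\sigma_q\le Cn^{-1/2}\ln n$. Thus
$(a,b)\in{\cal U}$ with probability tending to one.

Take as the prior the law of $\xi$ conditioned on this event. Its density is at
most twice the Gaussian one, and $\Ex\xi_q^2\to1$ uniformly in $q$. By
\eqref{reg} and \eqref{white}, the statistics
$z_q=\eps^{-1/2}\int_0^T\psi_qU\,\dd t$ satisfy the conditions of
Lemma~\ref{Linf} with trivial $\Theta_1$, $\varrho=o(1)$ and $\bar r=O_*(1)$.
Therefore
\[
{\cal I}(\xi;X)\ge\beta\sum_{q=1}^{n_1}\ln\frac{n_1}q-o(n)
=\beta(1-\eta)\,n-o(n).
\]
The Kalman-Bucy filter is $m_t=\Ex(Y_t|\xi,X^t)$. Under the prior its best
approximation by a filter is $\Ex(Y_t|X^t)$. By \eqref{duncan}, the corresponding
Bayes risk equals $2\eps^2{\cal I}(\xi;X)$. It does not exceed the minimax value,
and we let $\eta\to0$.

{\it Step 3. On-line estimation of $u$.} Take $\beta_1\in\eps\mathbb N$ with
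$|\beta_1-\beta|\le\eps$. Put $v_0=1$ and
$v_q=\eps\left((n/q)^{2\beta_1}-1\right)_+$ for $q\ge1$. Consider the auxiliary
model $\dd Z_t=f(t)\dd t+\sqrt\eps\,\dd w_t$, where $w$ is a Wiener process, and
the prior with independent coefficients $f_q\sim{\cal N}(0,v_q)$. The Bayes
filter is linear,
\[
\hat f(t)=\int_0^tH(t,r)\,\dd Z_r,
\]
with a bounded nonrandom kernel. Let $\Hb$ be the corresponding Volterra operator
on $L^2[0,T]$.

The marginal law of $Z$ has the drift $\hat f$. Hence, for a fixed $f$, the risk
of $\hat f$ is $2\eps$ times the relative entropy of the law of $Z$ with respect
to this marginal law. Calculating the entropy coordinatewise, we get
\begin{equation}
\label{red}
\int_0^T(f-\Hb f)^2\dd t+\eps\int_0^T\!\!\int_0^tH^2\,\dd r\,\dd t
=\eps\sum_{q\ge0}\left[\ln\left(1+\frac{v_q}\eps\right)
+\frac{f_q^2-v_q}{v_q+\eps}\right].
\end{equation}
The terms quadratic in $f$ show that $I-\Hb$ is a contraction. So the norm of
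$\Hb$ is at most $2$.

Let $f=u$. The term $q=0$ is $O(\eps L)$, and the other logarithms contribute
$2\beta n\eps(1+o(1))$. For $q\ge1$ we have
$\eps/(v_q+\eps)\le(1+o(1))(q/n)^{2\beta}$. So the remaining terms sum to at most
\[
(1+o(1))\,Q\left(\frac T{\pi n}\right)^{2\beta}
-\eps\sum_{q=1}^n\left(1-(q/n)^{2\beta_1}\right)=o(n\eps),
\]
by \eqref{n}. Put $\hat u=\Hb U$. Then $u-\hat u=(u-\Hb u)-\Hb\nu-\Hb r$, and
\eqref{reg}--\eqref{red} give
\begin{equation}
\label{uhat}
\Ex\int_0^T\left(\hat u(t)-u(t)\right)^2\dd t\le2\beta n\eps\,(1+o(1)).
\end{equation}

{\it Step 4. Upper bound.} The values $\hat u(t-\ell)$ and $U(t-\ell)$ are known
at time $t\ge\ell$. Let $\tilde u(t)$ be the projection of $\hat u(t-\ell)$ on
the interval with center $U(t-\ell)$ and radius $\eps^{1/8}$. Define the gain
$k_t=\varphi(\tilde u(t)^4/4)$ for $t\ge\ell$ and $k_t=k^\circ$ for $t<\ell$,
where $k^\circ\in\eps\mathbb N$ and $|k^\circ-b(0)|\le\eps$.

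Consider the event that $|U(t-\ell)-u(t)|\le\eps^{1/8}$ for all $t\ge\ell$. On
each interval of the partition the supremum of this difference is
$O_*(\eps^{1/4})$. So the complement of the event has probability $O(\eps^p)$ for
every $p$. On the event itself the projection does not increase the error, and
$\sup_t|k_t-b(t)|\le C\eps^{1/8}$. Consequently, for $t\ge\ell$,
\[
\frac{(k_t-b(t))^2}{2b(t)}\le(1+o(1))\left(\hat u(t-\ell)-u(t)\right)^2 .
\]
The integrals of $(u(t)-u(t-\ell))^2$ over $[\ell,T]$ and of $(k^\circ-b(t))^2$
over $[0,\ell]$ are $O(\ell^2)=O(\eps)$. Therefore, by \eqref{uhat},
\begin{equation}
\label{kb}
\Ex\int_0^T\frac{(k_t-b(t))^2}{2b(t)}\,\dd t\le2\beta n\eps\,(1+o(1)).
\end{equation}

The Kalman-Bucy filter satisfies $\dd m_t=am_t\,\dd t+k_t^*\,\dd\bar W_t$, where
$\bar W$ is the innovation Wiener process and
$\eps(k^*)'=b^2-(k^*)^2+2\eps ak^*$, $k_0^*=0$. The function $k^*$ is nonnegative
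and bounded. The difference $x=k^*-b$ solves
$\eps x'=-(b+k^*)x+\eps(2ak^*-b')$. Multiplying by $x$ and integrating, we find
$\int_0^Tx^2\dd t=O(\eps)$. Hence \eqref{kb} remains true with $k_t-k^*_t$ in the
numerator.

The process $D_t=m_t-m_t^k=\Ex(e_t|X^t)$ is $O_*(\sqrt\eps)$ by
Lemma~\ref{Lgain}, and
\[
\dd D_t=-\eps^{-1}k_tD_t\,\dd t+am_t\,\dd t+(k_t^*-k_t)\,\dd\bar W_t,\qquad D_0=0.
\]
The It\^o formula for $D_t^2/b(t)$ gives
\[
\Ex\int_0^T\frac{k_t}{b(t)}D_t^2\,\dd t\le
\eps\,\Ex\int_0^T\frac{(k_t-k_t^*)^2}{2b(t)}\,\dd t
+C\eps\left(\Ex\int_0^TD_t^2\,\dd t\right)^{1/2}+O_*(\eps^2).
\]
The left-hand side is at least $(1-o(1))\,\Ex\int_0^TD_t^2\dd t-O(\eps^2)$. We
conclude that
\[
\Ex\int_0^TD_t^2\,\dd t\le2\beta n\eps^2(1+o(1)).
\]

The filter $m^k$ depends on the unknown quantities only through the triple
$(n,\beta_1,k^\circ)$. Let $m^\star$ be the mixture on $[0,T]$ of these filters
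over all $1\le n\le1/\eps$ and all $\beta_1,k^\circ\in\eps\mathbb N\cap[L^{-1},L]$.
Their number is less than $\eps^{-4}$. By Lemma~\ref{Lmix}, mixing adds at most
$8\eps^2L=o(n\eps^2)$ to the risk, and hence to the squared distance from $m$.
The theorem is proved.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{T3} differs from Pinsker's constant \cite{Pin80},
because the volatility has to be estimated on-line. The number $\beta n$ is
asymptotically the Shannon capacity of the ellipsoid in white noise of intensity
$\sqrt\eps$, and the $v_q$ are the usual water-filling variances. The general
relation between minimax filtering and capacity is due to No and Weissman
\cite{NW14}. Theorem~\ref{T3} evaluates this capacity for a hidden volatility.
\end{remark}

\section{Discussion}

The three filters can be combined. By Lemma~\ref{Lmix}, mixing $m^\circ$,
$\hat m$ and (for $d=1$) $m^\star$ costs at most $2\eps^2\ln3$, which is
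negligible in all three theorems. So a single filter has all the optimality
properties proved here. Of the three, only $\hat m$ has a fixed dimension. Its
time scales were chosen for simplicity of the proof, and we make no claim about
its accuracy for moderate $\eps$.

Theorem~\ref{T2} requires a nondegenerate continuous volatility. For a degenerate
or discontinuous one, Theorem~\ref{T1} still gives the leading term, but the next
term is not determined here. Theorem~\ref{T3} concerns a volatility depending on
time. When it is an unknown function of the state, we expect the same rate and a
constant involving the local time of the hidden process. We have not proved this.

\end{document}
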